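# The path length of every split tree: an explicit formula for the mean and the Gaussian second-order term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_n$ be the path length of a random split tree with $n$ balls. Munsonius, and Broutin and Holmgren, determined $EP_n$ up to $o(n)$ and found the limit law of $(P_n-EP_n)/n$. For every split tree we expand $EP_n$ up to $O(n^\varepsilon)$, and $P_n$ itself up to $O(n^{1/2+\varepsilon})$ in $L^2$. We also prove a central limit theorem at scale $\sqrt{n\log n}$, conditionally on the split vectors. When the splitter has a density, subtracting finitely many terms from $P_n$ always leaves an asymptotically normal remainder. The results transfer to the Wiener index. In the degenerate case left open by Broutin and Holmgren, we prove asymptotic normality for all digital split trees and show that it can fail for other degenerate trees.

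## 1. Setting and earlier work

Fix integers $b\ge2$, $s\ge1$, $0\le s_0\le s$ and $s_1\ge0$ with $r:=s_0+bs_1\le s+1$. Note that $s_1\le s$. Let $\mathcal V=(V_1,\dots,V_b)$ be a random probability vector. **The only standing assumption is $P(\max_iV_i=1)<1$.**

Nodes are finite words $u$ over $\{1,\dots,b\}$. They carry independent copies $\mathcal V_u=(V_{u,i})_i$ of $\mathcal V$, which generate a $\sigma$-field $\mathcal F$. Put $L_\emptyset=1$ and $L_{ui}=L_uV_{u,i}$.

Given $\mathcal F$, each node $u$ independently receives an i.i.d. sequence of labels with law $\mathcal V_u$. Let $B_{u,i}(k)$ be the number of $i$'s among its first $k$ labels. The subtree sizes are $n_\emptyset=n$ and
$$n_{ui}=s_1+B_{u,i}(n_u-r)\ \text{ if }n_u>s,\qquad n_{ui}=0\ \text{ otherwise}.$$
This is Devroye's model [6], with the trees for different $n$ coupled by successive insertion of balls. The path length and the Wiener index are
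$$P_n=\sum_{u\ne\emptyset}n_u,\qquad W_n=\sum_{u\ne\emptyset}n_u(n-n_u).$$
Write $a_n=EP_n$, and $I_{n,i}$ for the size of the $i$th subtree of the root.

Define the size-biased splitter $\hat V$ by $Ef(\hat V)=E\sum_iV_if(V_i)$. Put
$$\mu=E[-\log\hat V],\qquad \sigma^2=\operatorname{Var}(\log\hat V),\qquad \kappa=\sigma^2/\mu^3,$$
$$\mathcal C(\mathcal V)=1+\mu^{-1}\sum_iV_i\log V_i,\qquad X=\sum_uL_u\,\mathcal C(\mathcal V_u).$$
Sums over nodes are taken generation by generation. The *lattice case* is the case where $\log\hat V\in d\mathbb Z$ a.s. for some $d>0$.

### The best previous results

**Mean and first-order limit.** Munsonius [19] proved $a_n=\mu^{-1}n\log n+c_pn+o(n)$, with an unidentified constant $c_p$, when the splitter has a density and has mass in every neighbourhood of 1. He proved an analogous expansion for $EW_n$. Broutin and Holmgren [3] proved for all split trees that
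$$a_n=\mu^{-1}n\log n+n\varpi(\log n)+o(n),\tag{1}$$
where $\varpi$ is continuous and periodic, and is constant in the non-lattice case. Following Neininger and Rüschendorf [21], both papers deduce $(P_n-a_n)/n\to X$ in distribution.

Holmgren, Ischebeck and Janson [13] recently treated the means of additive functionals with sublinear tolls, again with error $o(n)$. Finer expansions of $a_n$ are known for special families, such as search trees [5], quadtrees [7] and tries [8].

**Second-order fluctuations.** For binary search trees, Régnier [22] proved that $(P_n-a_n)/n$ converges almost surely. Bindjeme and Fill [2] computed the $L^2$ error, and Neininger [20] proved
$$(P_n-a_n-nX)/\sqrt{2n\log n}\ \xrightarrow{d}\ N(0,1);$$
see also [9, 10]. Sulzbach [23] extended this to a family of increasing trees in which the normalised path length is a martingale. I know of no such result for general split trees.

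**The degenerate case.** If $\mathcal C(\mathcal V)=0$ a.s., then $X=0$. This includes the *digital* split trees, in which $\mathcal V$ is a fixed vector up to permutation. Broutin and Holmgren [3, §2] leave this case open and expect a normal limit. Normality is classical for tries and digital search trees [15, 16].

## 2. New results

For $\Re z>0$ let $m(z)=E\sum_iV_i^z$, with $0^z=0$. A *root* is a solution of $m(\rho)=1$ with $\Re\rho>0$. All roots satisfy $\Re\rho\le1$, because $|m(z)|\le m(\Re z)<1$ for $\Re z>1$. Define
$$t_n=a_n-E\sum_ia_{\operatorname{Bin}(n,V_i)},\qquad K(z)=-\Gamma(1-z)+\sum_{n\ge2}(t_n-n)\frac{\Gamma(n-z)}{n!},\qquad F(z)=\frac{K(z)}{1-m(z)}.$$
Each $t_n$ can be computed from finitely many moments of $\mathcal V$. We shall see that the series converges absolutely for $0<\Re z<2$. Call a root *active* if it is a pole of $F$.

There may be infinitely many roots, and they may cluster, so we fix an order of summation. Let $0<\alpha<\beta<1$. A *staircase in $[\alpha,\beta]$* is a family of rectangles
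$$Q_j=[\alpha_j,\tfrac32]+i[y_j,y_{j+1}],\qquad \alpha_j\in[\alpha,\beta],\quad y_j\in[j,j+\tfrac12],\quad j\in\mathbb Z,$$
whose boundaries stay at a uniformly positive distance from the roots. Staircases always exist (Lemma 8). Let $\mathcal S$ be the left boundary of $\bigcup_j Q_j$, oriented upwards, and write $\sum^{\mathcal S}_\rho$ for $\sum_j\sum_{\rho\in Q_j}$.

**Theorem 1 (the mean).** *For every split tree and every staircase in $[\alpha,\beta]\subset(0,1)$,*
$$a_n=\frac1\mu n\log n+c_pn+\sum_{\rho\ne1}^{\mathcal S}\operatorname*{Res}_{z=\rho}\big[F(z)n^z\big]+O(n^\beta).\tag{2}$$
*The sum over rectangles converges absolutely. With Euler's constant $\gamma$,*
$$c_p=\frac1\mu\Big(\gamma+\frac{\sigma^2+\mu^2}{2\mu}+\sum_{n\ge2}\frac{t_n-n}{n(n-1)}\Big).\tag{3}$$
*Moreover:*

*(a) If $\hat V$ has a density, then for each $\varepsilon\in(0,1)$,*
$$a_n=\mu^{-1}n\log n+c_pn+\sum_{\varepsilon\le\Re\rho<1}n^\rho p_\rho(\log n)+O(n^\varepsilon),$$
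*where the sum is finite and the $p_\rho$ are polynomials.*

*(b) In the lattice case, and also if $\limsup_{|t|\to\infty}|m(1+it)|<1$, the error in (1) is $O(n^{1-\delta})$ for some $\delta>0$.*

*(c) The infimum of all $\theta>0$ with $a_n=\mu^{-1}n\log n+c_pn+O(n^\theta)$ equals the supremum of $\Re\rho$ over active roots $\rho\ne1$, taken as $0$ if there are none.*

For the random expansion, define
$$T(x)=e^{-x}\sum_nt_n\frac{x^n}{n!},\qquad \Pi(x)=\sum_uT(xL_u),\qquad M(z)=1+\sum_uL_u^z\Big(\sum_iV_{u,i}^z-m(z)\Big).$$
Both $\Pi$ and $M$ depend only on the split vectors. We shall see that $M$ is a.s. analytic in $\Re z>\frac12$. For a root in that half-plane, put
$$\mathcal T_\rho(x)=\operatorname*{Res}_{z=\rho}\big[F(z)(M(z)-1)x^z\big].$$
At a simple root $\rho\ne1$ this equals $c_\rho(M(\rho)-1)x^\rho$, where $c_\rho=-K(\rho)/m'(\rho)$.

**Theorem 2 (fluctuations).** *The following hold for every split tree.*

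*(a) The remainder $R_n=P_n-\Pi(n)$ satisfies $ER_n^2=(\kappa+o(1))\,n\log n$. For every real $t$,*
$$E\big[e^{itR_n/\sqrt{n\log n}}\,\big|\,\mathcal F\big]\to e^{-\kappa t^2/2}\quad\text{in probability}.$$

*(b) For every staircase in $[\alpha,\beta]\subset(\frac12,1)$,*
$$\Big\|P_n-a_n-nX-\sum^{\mathcal S}_{\Re\rho<1}\mathcal T_\rho(n)\Big\|_2=O(n^\beta).$$

*(c) $(P_n-a_n)/n\to X$ almost surely.*

**Theorem 3 (phase transition at $\Re\rho=\frac12$).**

*(a) Suppose that for some $\eta\in(0,\frac12)$ no active root satisfies $\frac12-\eta\le\Re\rho<1$. Then*
$$\frac{P_n-a_n-nX}{\sqrt{n\log n}}\xrightarrow{d}N(0,\kappa),$$
*with convergence of second moments.*

*(b) Suppose that $\rho$ is an active root with $\frac12<\Re\rho<1$ and that $\sum_iV_i^\rho$ is not a.s. constant. Then*
$$\limsup_n\ n^{-\Re\rho}\,E|P_n-a_n-nX|>0.$$

*(c) Suppose that $\hat V$ has a density. Then there are an integer $\ell\ge0$ and a constant $\kappa_*>0$, given in Section 6, such that*
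$$\frac{P_n-a_n-nX-\sum_{1/2<\Re\rho<1}\mathcal T_\rho(n)}{\sqrt{n(\log n)^{2\ell+1}}}\xrightarrow{d}N(0,\kappa_*).$$
*The sum is finite. If no active root lies on $\Re z=\frac12$, then $\ell=0$ and $\kappa_*=\kappa$.*

**Theorem 4 (Wiener index).** *Let $Z=\sum_{u\ne\emptyset}L_u^2$. For every split tree and every $\varepsilon>0$,*
$$EW_n=na_n-\frac{m(2)}{1-m(2)}\,n^2+O(n^{1+\varepsilon}),\qquad E\,|W_n-nP_n+n^2Z|=O(n^{3/2}).$$

Thus Theorem 1 expands $EW_n$ up to $O(n^{1+\varepsilon})$, and Munsonius's second constant is $c_w=c_p-m(2)/(1-m(2))$. The normal limits in Theorems 2 and 3 remain valid with $W_n/n+nZ$ in place of $P_n$.

**Theorem 5 (the degenerate case).** *For every digital split tree, with arbitrary $b,s,s_0,s_1$,*
$$(P_n-a_n)/\sqrt{\operatorname{Var}P_n}\xrightarrow{d}N(0,1).$$
*There is a split tree with $\mathcal C(\mathcal V)=0$ a.s. for which this convergence fails.*

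**Sources of the methods.** Poisson and Mellin transforms are standard tools for tries [8]. The function $M$ is a variant of Biggins's martingale limit [1]. Related random zeta functions were studied by Hambly and Lapidus [12]. The role of the line $\Re z=\frac12$ is known for fragmentation trees [18] and general branching processes [14]. The comparison with multinomial counts is used in [3, 13], and sums like $Z$ appear in [17].

Two steps allow us to treat arbitrary split trees. Lemma 7 bounds all finite differences of $a_n$, which makes the Mellin method available for all $s_0,s_1$. Section 5 reduces $R_n$ to a sum of conditionally independent variables.

## 3. Regularity of the mean

Throughout, $\varepsilon\in(0,1)$ is arbitrary, $C$ denotes constants independent of $n$, and $\Delta y_n=y_{n+1}-y_n$. If $N$ is binomial or Poisson with mean $x$, Chernoff bounds give
$$E(1+N)^p\le C_p(1+x)^p\qquad\text{for every real }p.\tag{4}$$

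We first record a crude moment bound. Call a node *internal* if $n_u>s$, and *idle* if it also passes all its balls to one child. Idle nodes occur only when $r=0$, and an internal node is idle with conditional probability at most $m(2)<1$. By induction there are at most $n-1$ non-idle internal nodes when $n\ge1$. So the number of internal nodes is stochastically dominated by a sum of $n$ geometric variables. Since $P_n$ is at most $n$ times this number,
$$\|P_n\|_p\le C_pn^2\qquad(1\le p<\infty).\tag{5}$$

**Lemma 6.** *Let $k\ge0$ be an integer and let $\beta>1$. If*
$$|y_n|\le E\sum_iV_i^k|y_{I_{n,i}}|+O(n^{\beta-k})\qquad(n>s),$$
*then $y_n=O(n^{\beta-k})$.*

*Proof.* The variables $V_i^k\big((I_{n,i}+1)/(n+1)\big)^{\beta-k}$ converge in probability to $V_i^\beta$. They are at most 1 if $\beta\ge k$, and otherwise they are bounded in $L^2$ by (4). Their expectations therefore have sum tending to $m(\beta)<1$. Choose $q<1$ and $n_0>s$ such that this sum is at most $q$ for $n>n_0$.

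Since $I_{n,i}\le n$, the quantity $Y_N=\max_{n\le N}|y_n|(n+1)^{k-\beta}$ satisfies $Y_N\le\max(Y_{n_0},qY_N+C)$. Hence it is bounded. ∎

**Lemma 7.** *For every $k\ge0$, we have $\Delta^ka_n=O(n^{1-k+\varepsilon})$ and $\Delta^k(t_n-n)=O(n^{-k+\varepsilon})$.*

*Proof.* For $n>s$ we have $a_n=n-s_0+E\sum_ia_{I_{n,i}}$. For any sequence $f$,
$$Ef(\operatorname{Bin}(n+1,v))-Ef(\operatorname{Bin}(n,v))=v\,E(\Delta f)(\operatorname{Bin}(n,v)).$$
Consequently
$$\Delta^ka_n=\Delta^k(n-s_0)+E\sum_iV_i^k(\Delta^ka)_{I_{n,i}}.$$
Lemma 6 with $\beta=1+\varepsilon$ gives the first bound.

Write $B_i=B_{\emptyset,i}$. The same identity gives, for $n>s$,
$$\Delta^k(t_n-n+s_0)=E\sum_iV_i^k\big[(\Delta^ka)_{s_1+B_i(n-r)}-(\Delta^ka)_{B_i(n)}\big].$$
The two indices differ by at most $r$. By the bound on $\Delta^{k+1}a$, the bracket is $O((1+B_i(n))^{\varepsilon-k})$. This settles $k=0$. For $k\ge1$, use (4) and $v^k(1+nv)^{\varepsilon-k}\le n^{\varepsilon-k}$. ∎

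Let $A(x)=e^{-x}\sum_na_nx^n/n!$. Poisson thinning gives
$$A(x)=T(x)+E\sum_iA(xV_i).\tag{6}$$
The derivative of a Poisson transform is the Poisson transform of the difference sequence. So Lemma 7 and (4) give, for $x\ge0$,
$$A^{(k)}(x)=O\big((1+x)^{1-k+\varepsilon}\big),\qquad (T(x)-x)^{(k)}=O\big((1+x)^{\varepsilon-k}\big).\tag{7}$$
Also $|A(x)|+|T(x)|\le Cx^2$, since $a_n=t_n=0$ for $n\le1$.

For $n\ge1$ and $j\ge0$ we have
$$|a_j-a_n-(j-n)\Delta a_n|\le C(j-n)^2n^{\varepsilon-1}.$$
Indeed, use Lemma 7 with $k=2$ if $j\ge n/2$, and with $k=0,1$ otherwise. Averaging over a Poisson variable $j$ with mean $n$ gives
$$a_n=A(n)+O(n^\varepsilon).\tag{8}$$

Finally, apply Taylor's formula to $A$ with integral remainder. Use (7) and the inequality $1+x+t(j-x)\ge(1-t)(1+x)$ for $t\in[0,1]$. Together with (8), this gives, for all integers $j\ge0$ and reals $x\ge0$,
$$|a_j-A(x)-A'(x)(j-x)|\le C(1+x)^\varepsilon\Big(1+\frac{(j-x)^2}{1+x}\Big).\tag{9}$$

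## 4. Proof of Theorem 1

**Lemma 8.** *Fix $\alpha>0$.*

1. *The number of roots in $\{\Re z\ge\alpha,\ |\Im z-t|\le3\}$ is bounded uniformly in $t$.*
2. *On any subset of $\{\Re z\ge\alpha\}$ at positive distance from the roots, $|1-m|$ is bounded away from 0.*
3. *Staircases exist in every interval $[\alpha,\beta]\subset(0,1)$ with $\alpha<\beta$.*
4. *There is $\alpha_*<1$ such that $|m'(\rho)|\ge\mu/2$ for all roots with $\Re\rho>\alpha_*$.*

*Proof.* The functions $1-m(\cdot+it)$, $t\in\mathbb R$, are analytic and uniformly bounded on $\Re z>0$. Their moduli at $z=2$ are at least $1-m(2)>0$. By Montel's theorem, every sequence of them has a locally uniformly convergent subsequence, and the limit is not identically zero. Hurwitz's theorem now gives 1.

Suppose $m(z_k)\to1$ with $\Re z_k\ge\alpha$. Then $\Re z_k\le2$ eventually. Take $t=\Im z_k$ and pass to a subsequence along which the functions and $\Re z_k$ converge. The limit function vanishes at $\lim\Re z_k$. By Hurwitz's theorem the distance from $z_k$ to the roots tends to 0 along this subsequence. This proves 2.

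For 3, apply 1 with $\alpha/2$ and $t=j$. By the pigeonhole principle, we can choose $y_j$ uniformly away from the imaginary parts of the roots in this window, and $\alpha_j$ uniformly away from their real parts.

For 4, let $\rho_k$ be roots with $\Re\rho_k\to1$, and put $\tau_k=\Im\rho_k$. Both $m'$ and $m''$ are bounded on $\Re z\ge\frac12$. Thus $E\hat V^{i\tau_k}=m(1+i\tau_k)\to1$, which forces $\hat V^{i\tau_k}\to1$ in probability. Hence $m'(\rho_k)=E[\hat V^{i\tau_k}\log\hat V]+o(1)\to-\mu$. ∎

A root $\rho$ with $\Re\rho=1$ satisfies $\hat V^{\rho-1}=1$ a.s. It is therefore simple, and $V_i^\rho=V_i$ a.s. for all $i$.

**The Mellin transform.** Put
$$T_0(x)=T(x)-x(1-e^{-x})=e^{-x}\sum_{n\ge2}(t_n-n)\frac{x^n}{n!}.$$
By (7), $(x\frac{d}{dx})^kT_0(x)=O(\min(x^2,x^\varepsilon))$ for every $k$. So $\int_0^\infty T_0(x)x^{-z-1}dx$ is analytic in $0<\Re z<2$. Integration by parts shows that it is $O(|z|^{-k})$ on closed substrips, for every $k$. Termwise integration, justified by Lemma 7, identifies it with the series in the definition of $K$.

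For $1<\Re z<2$, the transform of $x(1-e^{-x})$ is $-\Gamma(1-z)$. Together with (6), this gives
$$K(z)=\int_0^\infty T(x)x^{-z-1}dx,\qquad F(z)=\int_0^\infty A(x)x^{-z-1}dx\qquad(1<\Re z<2).\tag{10}$$
In $0<\Re z<2$, the only pole of $K$ is at 1. On closed substrips, $K$ decays faster than every power of $|\Im z|$.

By Lemma 8, $F=O((1+|j|)^{-k})$ on $\partial Q_j$ for every $k$. Apply Mellin inversion on $\Re z=\frac32$, and the residue theorem on each $Q_j$:
$$A(x)=\sum^{\mathcal S}_\rho\operatorname*{Res}_{z=\rho}[F(z)x^z]+\frac1{2\pi i}\int_{\mathcal S}F(z)x^z\,dz.\tag{11}$$
The integral is $O(x^\beta)$ for $x\ge1$. Near $z=1$,
$$K(z)=\frac1{z-1}+\gamma+\sum_{n\ge2}\frac{t_n-n}{n(n-1)}+O(z-1),$$
$$1-m(z)=\mu(z-1)-\tfrac12(\sigma^2+\mu^2)(z-1)^2+O((z-1)^3).$$
The residue at 1 is therefore $\mu^{-1}x\log x+c_px$. With (8), this proves (2) and (3).

If $\alpha>\alpha_*$, all roots in the staircase are simple. The residues at $\rho\ne1$ are then $c_\rho x^\rho$, and Lemma 8 gives
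$$\sum^{\mathcal S}_{\rho\ne1}|\rho|\,|c_\rho|<\infty.\tag{12}$$

**(a)** By the Riemann–Lebesgue lemma and equicontinuity, $m(\theta+it)\to0$ as $|t|\to\infty$, uniformly for $\theta\in[\alpha,1]$. So only finitely many roots have $\Re\rho\ge\alpha$, and 1 is the only root with real part 1. Take $\beta=\varepsilon$ in (2).

**(b)** Under either hypothesis, some strip $1-2\delta<\Re z<1$ contains no root. In the lattice case this follows from the periodicity of $m$ in $\Im z$ and the discreteness of its roots. In the other case it follows from discreteness and the boundedness of $m'$. Take a staircase in that strip. The roots on $\Re z=1$ produce the periodic term in (1).

**(c)** The upper bound follows from (2), or from (12) when the supremum is 1. For the converse, put $g(x)=A(x)-\mu^{-1}x\log x-c_px$. An error $O(n^\theta)$ implies $g(x)=O(x^\theta)$ for real $x\ge1$, by (7) and (8). Then $\int_1^\infty g(x)x^{-z-1}dx$ is analytic in $\Re z>\theta$. By (10), it differs from $F$ by a function whose only singularity in $\Re z<2$ is at 1. So no root $\rho\ne1$ with $\Re\rho>\theta$ is active. ∎

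We need one further consequence. For $0<v\le1$ define
$$h(x,v)=A'(xv)-A'(x)-\mu^{-1}\log v,\qquad H(x)=E\,h(x,\hat V)^2.$$

**Lemma 9.** *The function $H$ is bounded on $[1,\infty)$ and tends to 0 at infinity.*

*Proof.* Take $\alpha>\alpha_*$ and differentiate (11), as permitted by (12). Dominated convergence gives $A'(x)=\mu^{-1}\log x+\omega(x)+o(1)$, where
$$\omega(x)=\mu^{-1}+c_p+\sum_{\Re\rho=1,\ \rho\ne1}\rho c_\rho x^{\rho-1}.$$
The function $\omega$ is bounded, and a.s. $\omega(x\hat V)=\omega(x)$ for all $x$. Hence $h(x,\hat V)\to0$ a.s. Moreover $A'(x)=\mu^{-1}\log(1+x)+O(1)$ on $[0,\infty)$, so $|h(x,v)|\le C(1+|\log v|)$. Dominated convergence finishes the proof. ∎

## 5. The Gaussian term: proof of Theorem 2(a)

### 5.1 Comparison with independent paths

Given $\mathcal F$, let $U_0=\emptyset,U_1,\dots$ be a path that steps from $u$ to $ui$ with probability $V_{u,i}$. Unconditionally, $S_k=-\log L_{U_k}$ is a random walk with steps distributed as $-\log\hat V$. For nonnegative $\mathcal F$-measurable $f_u$,
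$$E\sum_uL_uf_u=E\sum_kf_{U_k}.\tag{13}$$

Define $N_\emptyset=n$ and $N_{ui}=B_{u,i}(N_u)$. Given $\mathcal F$, the family $(N_u)$ has the law of the visit counts of $n$ independent copies of the path. In particular $N_u\sim\operatorname{Bin}(n,L_u)$. Put
$$x_u=nL_u,\qquad \delta_u=N_u-x_u,\qquad e_u=|n_u-N_u|.$$
Induction gives $n_u\le N_u+s_1$. The definitions also give
$$e_{ui}\le s+1+|B_{u,i}(n_u)-B_{u,i}(N_u)|\le s+1+e_u.\tag{14}$$

**Lemma 10.** *Uniformly in $n$ and in integers $l\ge0$,*
$$E\sum_uL_u(1+e_u^4)\,\mathbf 1\{l\le-\log L_u<l+1\}\le C.$$

*Proof.* Given $\mathcal F$ and the labels of the strict ancestors of $u$, the absolute difference in (14) is $\operatorname{Bin}(e_u,V_{u,i})$. By induction, given $\mathcal F$ and when $L_u>0$, the variable $e_u$ is stochastically dominated by a sum of independent variables $\operatorname{Bin}(s+1,L_u/L_w)$. The sum runs over the nonempty prefixes $w$ of $u$. Hence
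$$E[e_u^4\mid\mathcal F]\le C(1+q_u^4),\qquad q_u=\sum_wL_u/L_w.$$

Let $\nu_l=\#\{k:l\le S_k<l+1\}$. The steps of $S$ are nonnegative with positive mean, so every moment of $\nu_l$ is bounded uniformly in $l$. If $l\le S_k<l+1$, then $q_{U_k}\le\sum_{j\le l}e^{j+1-l}\nu_j$. By (13), the expectation in the lemma is at most
$$C\,E\Big[\nu_l\Big(1+\Big(\sum_{j\le l}e^{j-l}\nu_j\Big)^4\Big)\Big].$$
This is bounded, by the Cauchy–Schwarz and Minkowski inequalities. ∎

### 5.2 An orthogonal decomposition

Let $\mathcal G_k$ be generated by the split vectors and labels at depths less than $k$. Call a square-integrable family $(\zeta_u)$ *centred* if:

- $\zeta_u$ is determined by $\mathcal G_{|u|}$ together with the split vector and labels at $u$;
- $E[\zeta_u\mid\mathcal G_{|u|}]=0$.

The members of a centred family are orthogonal. Define
$$D_u=\sum_i(n_{ui}+a_{n_{ui}})-a_{n_u},\qquad \psi_u=T(x_u)+\sum_iA(x_{ui})-A(x_u),$$
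$$\xi_u=\sum_i\delta_{ui}\big(1+\mu^{-1}\log V_{u,i}\big).$$
If $V_{u,i}=0$ then $\delta_{ui}=0$, and all terms containing this factor are taken to be 0.

The family $(D_u)$ is centred by the recurrence for $a_n$, and $(\psi_u)$ is centred by (6). The family $(\xi_u)$ is centred because $E[\xi_u\mid\mathcal G_{|u|},\mathcal V_u]=\delta_u\,\mathcal C(\mathcal V_u)$ and $E\,\mathcal C(\mathcal V)=0$.

Telescoping gives
$$\sum_{|u|<k}D_u=E[P_n\mid\mathcal G_k]-a_n,\qquad \sum_{|u|<k}\psi_u=\sum_{|u|<k}T(x_u)+\sum_{|u|=k}A(x_u)-A(n).$$
We have $|A(x)|+|T(x)|\le Cx^2$ and $\|\sum_{|u|=k}L_u^2\|_2\le m(2)^{k/2}$. So $\Pi(n)$ is well defined, and both sums converge in $L^2$ as $k\to\infty$. By (8),
$$R_n=\sum_u(D_u-\psi_u)+O(n^\varepsilon).\tag{15}$$

**Nodes with $x_u<1$.** Let $\mathcal L$ be the set of nodes $u$ with $x_u<1$ whose parent $w$ has $x_w\ge1$. It is an antichain, so $\sum_{u\in\mathcal L}x_u\le n$.

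Fix $u\in\mathcal L$ and sum over the subtree rooted at $u$. By (5), and since $n_u\le N_u+s_1$ and $s_1\le s$,
$$\sum_{w\succeq u}E[D_w^2\mid\mathcal G_{|u|}]\le Cn_u^4\mathbf 1\{n_u>s\}\le CN_u^4.$$
Here $E[N_u^4\mid\mathcal F]\le Cx_u$. Since $|\psi_w|\le Cx_w^2$ and $m(4)<1$, the corresponding sum for $\psi_w^2$ is at most $Cx_u^4\le Cx_u$. Therefore
$$\sum_uE[(D_u-\psi_u)^2;\,x_u<1]=O(n).\tag{16}$$

**Nodes with $x_u\ge1$.** Let $w$ range over $u$ and its children, and put
$$\Theta_u=\sum_w\Big(1+e_w^2+\frac{\delta_w^2}{1+x_w}\Big).$$
By (14) and the fourth central moment of the binomial distribution, $E[\Theta_u^2\mid\mathcal F]\le C\,E[1+e_u^4\mid\mathcal F]$. Estimates (7) and (9), with $\varepsilon=\frac14$, give
$$a_{n_w}-A(x_w)=A'(x_w)\delta_w+O(x_u^{1/4}\Theta_u),\qquad \sum_in_{ui}-T(x_u)=\delta_u+O(x_u^{1/4}\Theta_u).$$
Since $\delta_u=\sum_i\delta_{ui}$, it follows that
$$D_u-\psi_u-\xi_u=\sum_i\delta_{ui}\,h(x_u,V_{u,i})+O(x_u^{1/4}\Theta_u).$$
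Now $E[\delta_{ui}^2\mid\mathcal F]\le x_uV_{u,i}$, and $\mathcal V_u$ is independent of $L_u$. Thus
$$\sum_uE[(D_u-\psi_u-\xi_u)^2;\,x_u\ge1]\le C\sum_uE\big[x_uH(x_u)+x_u^{1/2}(1+e_u^4);\,x_u\ge1\big].$$
By Lemmas 10 and 9, the right side is at most
$$Cn\sum_{0\le l\le\log n}\ \sup_{x\ge\max(1,\,ne^{-l-1})}\big(H(x)+x^{-1/2}\big)=o(n\log n).\tag{17}$$

**A deterministic cutoff.** Put $k_n=\lfloor\mu^{-1}\log n\rfloor$ and $\tau_n=\min\{k:S_k>\log n\}$. By the strong law and the elementary renewal theorem, $\tau_n/\log n\to1/\mu$ a.s. and in $L^1$. Since $E[\xi_u^2\mid L_u]\le Cx_u$, formula (13) gives
$$\sum_uE\big[\xi_u^2\,\big|\mathbf 1\{x_u\ge1\}-\mathbf 1\{|u|<k_n\}\big|\big]\le Cn\,E|\tau_n-k_n|=o(n\log n).$$
Combining this with (15)–(17) and orthogonality, we obtain
$$E\Big(R_n-\sum_{|u|<k_n}\xi_u\Big)^2=o(n\log n).\tag{18}$$

### 5.3 The conditional central limit theorem

Write $k=k_n$ and $Y=k-S_k/\mu$. Given $\mathcal F$, the sum in (18) has the law of a sum of $n$ independent copies of $Y-E[Y\mid\mathcal F]$, one for each path.

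Unconditionally, $Y$ is a sum of $k$ centred i.i.d. variables with all moments finite. So $EY^2=k\sigma^2/\mu^2$ and $EY^4=O(k^2)$. Also,
$$E[Y\mid\mathcal F]=\sum_{|u|<k}L_u\,\mathcal C(\mathcal V_u)$$
is bounded in $L^2$, by orthogonality and $m(2)<1$.

We claim that $E[Y^2\mid\mathcal F]/k\to\sigma^2/\mu^2$ in $L^1$. Let $j=\lfloor\sqrt k\rfloor$, and let $Y'$ be $Y$ with its first $j$ steps removed. Then $E|Y^2-Y'^2|=o(k)$. Furthermore,
$$E[Y'^2\mid\mathcal F]=\sum_{|u|=j}L_u\Omega_u,$$
where the $\Omega_u$ are i.i.d. and independent of $\mathcal G_j$. They have mean $(k-j)\sigma^2/\mu^2$ and second moment $O(k^2)$. The weights sum to 1, so the sum has variance $O(k^2m(2)^j)$. This proves the claim.

After division by $\sqrt{n\log n}$, the conditional variances of the $n$ summands therefore have sum converging to $\kappa$ in $L^1$. Their conditional fourth moments have sum with expectation $O(1/n)$. Lyapunov's theorem, applied conditionally along a.s. convergent subsequences, and (18) prove Theorem 2(a). ∎

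## 6. The contribution of the split vectors

Let $M_k(z)$ be the contribution of generation $k$ to $M(z)-1$. Orthogonality gives
$$\|M_k(z)\|_2\le b\,m(2\Re z)^{k/2}.\tag{19}$$
So $\|M(z)\|_2$ is bounded on each half-plane $\Re z\ge\alpha>\frac12$. By Cauchy's formula, $\sum_kE\sup|M_k|<\infty$ on compact subsets of $\Re z>\frac12$. Hence $M$ is a.s. analytic there.

Termwise, $M'(1)=\mu X$, and $M(\rho)=1$ at every root with $\Re\rho=1$. For $\Re z>1$, telescoping gives
$$M(z)=(1-m(z))\sum_uL_u^z.$$
Apply Mellin inversion to each $T(xL_u)$. Since $\sum_uL_u^{3/2}<\infty$ a.s., Fubini's theorem gives
$$\Pi(x)-A(x)=\frac1{2\pi i}\int_{\Re z=3/2}F(z)(M(z)-1)x^z\,dz.$$

Take a staircase with $\alpha>\frac12$. The sum $\sum_j\int_{\partial Q_j}|F(M-1)|\,|dz|$ has finite $L^2$ norm, so we may move the contour almost surely. The residue at 1 is $xX$, and the other roots on $\Re z=1$ contribute nothing. Thus
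$$\Pi(x)-A(x)=xX+\sum^{\mathcal S}_{\Re\rho<1}\mathcal T_\rho(x)+\mathcal E(x),\qquad \mathcal E(x)=\frac1{2\pi i}\int_{\mathcal S}F(z)(M(z)-1)x^z\,dz.\tag{20}$$
By (19) we may integrate generation by generation. This writes $\mathcal E(n)$ as the sum of a centred family:
$$\mathcal E(n)=\sum_uG(x_u,\mathcal V_u),\qquad G(x,\mathbf v)=\frac1{2\pi i}\int_{\mathcal S}F(z)x^z\Big(\sum_iv_i^z-m(z)\Big)dz.\tag{21}$$

### Proof of Theorem 2(b) and (c)

Minkowski's inequality gives $\|\mathcal E(n)\|_2=O(n^\beta)$. With (8), (20) and Theorem 2(a), this proves (b).

For (c), take $\alpha>\max(\alpha_*,\frac12)$. By (12), $\sum|c_\rho(M(\rho)-1)|<\infty$ a.s. Also $\mathcal E(x)=O(x^\beta)$ a.s. Dominated convergence in (20) gives $(\Pi(x)-A(x))/x\to X$ a.s.

Since $ER_n^2=O(n\log n)$, the Borel–Cantelli lemma gives $R_{j^2}/j^2\to0$ a.s. This proves (c) along the squares. Finally, $P_n$ is nondecreasing in $n$, and $a_{(j+1)^2}-a_{j^2}=o(j^2)$ by Lemma 7. So the convergence holds along all integers. ∎

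### Proof of Theorem 3(a)

Choose staircases in $[\frac12-\eta,\frac12-\frac\eta2]$ and in $[\frac12+\frac\eta2,\frac12+\eta]$ with the same heights $y_j$. Use the second one in (20); all the terms $\mathcal T_\rho$ vanish.

There is no pole between the two contours, so either may be used to compute $G$. Uniformly in $\mathbf v$, this gives
$$|G(x,\mathbf v)|^2\le C\min(x^{1+\eta},x^{1-\eta}).$$
Orthogonality and Lemma 10 give $E|\mathcal E(n)|^2=O(n)$. Thus $\|P_n-a_n-nX-R_n\|_2=O(\sqrt n)$, and Theorem 2(a) applies. ∎

### Proof of Theorem 3(b)

Let $\mathcal V$ be the split vector at the root, and put $\chi=\sum_iV_i^{\bar\rho}-1$. This variable is bounded and has mean zero.

By (9), $E[P_n\mid\mathcal V]=n+\sum_iA(nV_i)+O(n^\varepsilon)$. Also $E[X\mid\mathcal V]=\mathcal C(\mathcal V)$. Hence
$$E[\chi(P_n-a_n-nX)]=\varphi(n)+O(n^\varepsilon),\qquad \varphi(x)=E\Big[\chi\sum_iA(xV_i)\Big]-x\,E[\chi\,\mathcal C(\mathcal V)].$$
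Suppose the assertion is false. Then $\varphi(n)=o(n^{\Re\rho})$. Since $\varphi'(x)=O(x^\varepsilon)$, the same bound holds for real $x\to\infty$. So $\int_1^\infty\varphi(x)x^{-z-1}dx$ is analytic in $\Re z>\Re\rho$, and it is $o(1/\delta)$ at $z=\rho+\delta$ as $\delta\downarrow0$.

By (10), this integral differs from $F(z)\,E[\chi\sum_iV_i^z]$ by a function whose only singularity in $\Re z<2$ is at 1. But that product has a pole at $\rho$, because $E[\chi\sum_iV_i^\rho]=E|\chi|^2>0$. This is a contradiction. ∎

### Proof of Theorem 3(c)

There are finitely many roots in each half-plane $\Re z\ge\alpha>0$. Choose $\eta\in(0,\frac12)$ so that all roots with $|\Re z-\frac12|\le\eta$ lie on $\Re z=\frac12$. Take $\mathcal S$ to be the line $\Re z=\frac12+\eta$. The numerator in the theorem is then $R_n+\mathcal E(n)+O(n^\varepsilon)$.

For the rest of this proof, $\rho$ ranges over the roots on $\Re z=\frac12$. Define $\phi_{\rho,j}$ by
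$$\operatorname*{Res}_{z=\rho}\Big[F(z)x^z\Big(\sum_iv_i^z-m(z)\Big)\Big]=x^\rho\sum_{j\ge0}\phi_{\rho,j}(\mathbf v)(\log x)^j.$$
These functions are bounded, and $E\phi_{\rho,j}(\mathcal V)=0$. Put $\Phi_j=\sum_\rho E|\phi_{\rho,j}(\mathcal V)|^2$. Let $\ell$ be the largest $j$ with $\Phi_j>0$, or $0$ if there is none. Set
$$\kappa_*=\frac{\Phi_\ell}{(2\ell+1)\mu}+\kappa\,\mathbf 1\{\ell=0\}.$$
This is positive, since a density forces $\sigma>0$.

For $x\le1$ we have $G(x,\mathbf v)=O(x^{1/2+\eta})$. For $x\ge1$, moving the contour to $\Re z=\frac12-\eta$ gives, almost surely,
$$G(x,\mathcal V)=(\log x)^\ell\sum_\rho x^\rho\phi_{\rho,\ell}(\mathcal V)+O\big(x^{1/2}(1+\log x)^{\ell-1}\big).$$
Write $\lambda=\log n$. By orthogonality and Lemma 10, the nodes with $x_u<1$ and the error terms contribute $o(n\lambda^{2\ell+1})$ to (21) in mean square.

Next replace $(\log x_u)^\ell\mathbf 1\{x_u\ge1\}$ by $(\lambda-\mu|u|)^\ell\mathbf 1\{|u|<k_n\}$. By (13), the mean square error is at most
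$$Cn\,E\sum_k\Big((\lambda-S_k)^\ell\mathbf 1\{k<\tau_n\}-(\lambda-\mu k)^\ell\mathbf 1\{k<k_n\}\Big)^2.$$
Divided by $\lambda^{2\ell+1}$, the inner sum tends to 0 a.s. by the strong law. It is also bounded by the uniformly integrable sequence $(\tau_n+k_n)/\lambda$. So this error is $o(n\lambda^{2\ell+1})$ too.

Up to these errors,
$$\mathcal E(n)=\sqrt n\sum_{k<k_n}(\lambda-\mu k)^\ell J_k,\qquad J_k=\sum_{|u|=k}\sum_\rho n^{i\Im\rho}L_u^\rho\,\phi_{\rho,\ell}(\mathcal V_u).$$
The $J_k$ are martingale differences, and they are real because the roots come in conjugate pairs. Given $\mathcal G_k$, the variable $J_k$ is a sum of independent centred terms bounded by $CL_u^{1/2}$. Hence $EJ_k^4\le C$. Moreover,
$$E[J_k^2\mid\mathcal G_k]=\Phi_\ell+\sum_{\rho\ne\rho'}O\Big(\Big|\sum_{|u|=k}L_u^{\rho+\overline{\rho'}}\Big|\Big).$$
Each exponent $z=\rho+\overline{\rho'}$ has the form $1+it$ with $t\ne0$, so $|m(z)|<1$. The identity
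$$\sum_{|u|=k+1}L_u^z=m(z)\sum_{|u|=k}L_u^z+M_k(z)$$
and (19) show that these sums tend to 0 in $L^2$.

We use the following form of the martingale central limit theorem [11, Corollary 3.1]. If the conditional variances of a martingale difference array have sum converging in probability to a constant $v$, and the fourth moments have sum tending to 0, then the row sums converge to $N(0,v)$.

Since $\sum_{k<k_n}(\lambda-\mu k)^{2\ell}\sim\lambda^{2\ell+1}/((2\ell+1)\mu)$, we obtain
$$\mathcal E(n)/\sqrt{n\lambda^{2\ell+1}}\xrightarrow{d}N\Big(0,\frac{\Phi_\ell}{(2\ell+1)\mu}\Big).$$
If $\ell\ge1$, then $R_n$ is negligible at this scale. If $\ell=0$, Theorem 2(a) shows that $R_n$ is asymptotically independent of the $\mathcal F$-measurable variable $\mathcal E(n)$, so the variances add. ∎

## 7. The Wiener index and the degenerate case

### Proof of Theorem 4

Put $\Lambda_n=\sum_{u\ne\emptyset}n_u^2-n^2Z$. Then $W_n=nP_n-n^2Z-\Lambda_n$, and $EZ=m(2)/(1-m(2))$. For $n>s$, decomposition at the root gives
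$$\Lambda_n=\sum_i\Lambda^{(i)}_{I_{n,i}}+\sum_i(I_{n,i}^2-n^2V_i^2)(1+Z^{(i)}).$$
Here the pairs $(\Lambda^{(i)},Z^{(i)})$ are copies of $(\Lambda,Z)$, independent of the split vector and labels at the root.

The last sum has mean $O(n)$ and absolute mean $O(n^{3/2})$. Lemma 6 with $k=0$ gives $E\Lambda_n=O(n^{1+\varepsilon})$ and $E|\Lambda_n|=O(n^{3/2})$. ∎

### Proof of Theorem 5

**Digital trees with $\sigma>0$.** The function $\Pi$ is deterministic, so $\Pi=E\Pi=A$. Theorem 2(a) and (8) give the result, with $\operatorname{Var}P_n\sim\kappa n\log n$.

**Digital trees with $\sigma=0$.** Now $b'\ge2$ entries of $\mathcal V$ equal $1/b'$ and the others vanish. Apply (9) with $x=n/b'$ to the children of positive weight. The linear terms have a constant sum. Since $D_\emptyset$ has mean zero, $ED_\emptyset^4=O(n^\varepsilon)$ for every $\varepsilon>0$. Lemma 6 then gives
$$\sum_uED_u^4=O(n^{1+\varepsilon}).$$

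Let $d_n=ED_\emptyset^2$ and $w_n=\operatorname{Var}P_n$, so that $w_n=d_n+E\sum_iw_{I_{n,i}}$. Taking differences and applying Lemma 6 with $k=1$ gives $\Delta w_n=O(n^\varepsilon)$.

The sum of the conditional variances of the $D_u$ is $\Sigma_n=\sum_ud_{n_u}$. It satisfies
$$\Sigma_n-w_n=\sum_u\Big(d_{n_u}+\sum_iw_{n_{ui}}-w_{n_u}\Big).$$
The summands form a centred family. By the bound on $\Delta w$, their conditional variances are $O(n_u^{1+\varepsilon})$. Lemma 6 gives $\operatorname{Var}\Sigma_n=O(n^{1+\varepsilon})$.

It remains to bound $w_n$ from below. With positive probability the first $n-r$ labels at the root all agree, and then $D_\emptyset=n+O(n^\varepsilon)$. So $w_n>0$ for all $n\ge n_0$, for some $n_0$. Also,
$$E\sum_i(I_{n,i}/n)^{3/4}\,\mathbf 1\{n_0\le I_{n,i}<n\}\to m(\tfrac34)>1.$$
Induction in $w_n\ge E\sum_iw_{I_{n,i}}$ gives $w_n\ge cn^{3/4}$ for $n\ge n_0$, with $c>0$.

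Thus $\Sigma_n/w_n\to1$ in probability and $\sum_uED_u^4=o(w_n^2)$. Apply the martingale central limit theorem to the $D_u$ in breadth-first order, truncating the $L^2$-convergent series sufficiently far out. This proves asymptotic normality.

**A counterexample.** Take $b=5$, $s=1$, $s_0=s_1=0$ and
$$\mathcal V=\begin{cases}(\frac12,\frac18,\frac18,\frac18,\frac18)&\text{with probability }3/14,\\[2pt] (\frac14,\frac14,\frac14,\frac14,0)&\text{with probability }11/14.\end{cases}$$
Both vectors have entropy $2\log2$, so $\mathcal C(\mathcal V)=0$. With $y=2^{-z}$,
$$14\,(m(z)-1)=12y^3+44y^2+3y-14=(2y-1)(3y+2)(2y+7).$$
The roots with real part less than 1 are therefore
$$\rho_j=\theta+\frac{(2j+1)\pi i}{\log2}\quad(j\in\mathbb Z),\qquad \theta=\log_2\tfrac32>\tfrac12.$$
They are simple. They are active, since here $t_n=n$ for $n\ge2$ and so $K(z)=-\Gamma(1-z)$.

Every positive $L_u$ is a power of 2, so $M(\rho_j)=M_*$ is real and does not depend on $j$. Theorem 2(b) gives
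$$\big\|P_n-a_n-n^\theta\Psi(\log_2n)(M_*-1)\big\|_2=o(n^\theta),$$
where $\Psi(t)=\sum_jc_{\rho_j}e^{(2j+1)\pi it}$. This function is real, continuous and not identically zero, and $\Psi(t+1)=-\Psi(t)$.

Decomposition at the root gives $M_*=\sum_iV_i^{\rho_0}M_*^{(i)}$, with independent copies $M_*^{(i)}$ that are independent of $\mathcal V$. We have $EM_*=1$ and $\sum_iV_i^{\rho_0}\in\{-\frac{50}{27},\frac{16}9\}$, so $M_*$ is not constant.

Suppose $M_*$ were normal with variance $v>0$. The same equation would make it a mixture of two normal laws with variances $\frac{580}{729}v$ and $\frac{64}{81}v$. Both are smaller than $v$, so the tails of the mixture would be too light. Hence $M_*$ is not normal.

Along integers with $\Psi(\log_2n)\to\max\Psi>0$, the standardised path length converges to the non-normal variable $(M_*-1)/\sqrt{\operatorname{Var}M_*}$. ∎

## 8. The classical trees

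**Trees with $s_0=s_1=0$.** Here $t_n=n\mathbf 1\{n>s\}$, and (10) gives
$$K(z)=\frac{\Gamma(s+1-z)}{(s-1)!\,(z-1)},\qquad c_p=\frac1\mu\Big(\gamma-\sum_{j=1}^{s-1}\frac1j+\frac{\sigma^2+\mu^2}{2\mu}\Big).$$
So every root is active, whatever the law of $\mathcal V$.

**Search trees and generalised Quicksort.** Let $t\ge0$ be an integer. Take $s_0=b-1$, $s_1=t$ and $s=\max(r-1,b-1)$, where $r=b(t+1)-1$. Let $\mathcal V$ be Dirichlet$(t+1,\dots,t+1)$. The case $t=0$ is the $b$-ary search tree, and the case $b=2$ is the median-of-$(2t+1)$ tree. We have
$$m(z)=\frac{b\,r!}{t!\,(z+t+1)\cdots(z+r)},\qquad P(I_{n,1}=j)=\binom jt\binom{n-1-j}{r-1-t}\Big/\binom nr.$$

Every root is active here too. We check this with the differential equation method of [5]. The recurrence for $a_n$ holds for all $n\ge r$, and $a_n=0$ for $n<r$. So $f(y)=\sum_na_ny^n$ satisfies
$$f^{(r)}(y)=\frac{b\,r!}{t!}\frac{f^{(t)}(y)}{(1-y)^{r-t}}+\frac{(r+1)!}{(1-y)^{r+2}}-\frac{b\,r!}{(1-y)^{r+1}},$$
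with zero initial conditions. For $\Re z>1$, multiply by $(1-y)^{z+r}$ and integrate by parts over $[0,1]$. This gives
$$\hat f(z):=\int_0^1f(y)(1-y)^z\,dy=\frac{b\,r!\,(tz+1)}{(z-1)\,z\,(z+1)\cdots(z+r)\,(1-m(z))}.$$
This function has a pole at every root.

For $1<\Re z<2$ we have
$$F(z)=\sum_{n\ge2}a_n\frac{\Gamma(n-z)}{n!},\qquad \frac{\hat f(z)}{\Gamma(z+1)}=\sum_{n\ge2}a_n\frac{n!}{\Gamma(n+z+2)}.$$
Both kernels equal $n^{-z-1}(1+O(1/n))$, locally uniformly in $z$. The difference of the two series is therefore analytic in $0<\Re z<2$. Hence every root is a pole of $F$.

If $0<\Re\rho<1$, then $\sum_iV_i^\rho$ is not a.s. constant. Otherwise continuity and full support would give $v^\rho+(1-v)^\rho=1$ on $[0,1]$, which fails as $v\downarrow0$.

The location of the roots is known [4, 5]. For $b$-ary search trees, all roots other than 1 have real part below $\frac12$ when $b\le26$, and some have real part above $\frac12$ when $b\ge27$. For median-of-$(2t+1)$ trees the corresponding ranges are $t\le58$ and $t\ge59$. For $d$-dimensional quadtrees, $m(z)=(2/(z+1))^d$. Every root has the form $2e^{2\pi ij/d}-1$, so all roots other than 1 have real part below $\frac12$ when $d\le8$.

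Theorem 3 now gives the following.

**Corollary 11.** *The limit law*
$$\frac{P_n-EP_n-nX}{\sqrt{n\log n}}\xrightarrow{d}N(0,\sigma^2/\mu^3)$$
*holds, with convergence of second moments, for $b$-ary search trees with $b\le26$, for median-of-$(2t+1)$ trees with $t\le58$, and for quadtrees of dimension $d\le8$.*

*For $b$-ary search trees with $b\ge27$ and median-of-$(2t+1)$ trees with $t\ge59$, there is $\delta>0$ such that $E|P_n-EP_n-nX|\ge n^{1/2+\delta}$ for infinitely many $n$. In these cases a normal limit appears after subtracting the finitely many random oscillating terms in Theorem 3(c).*

The variance $\sigma^2/\mu^3$ equals $2$ for binary search trees, which recovers Neininger's theorem. It equals $300/343$ for median-of-three trees and $2/d^2$ for quadtrees.
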